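\documentclass[12pt,a4paper,parskip=half,abstract=true]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{ddd}[theorem]{Definition}
\newcommand{\BC}{\mathbf{BornCoarse}}
\newcommand{\SpX}{\mathbf{Sp}\mathcal{X}}
\newcommand{\Disc}{\SpX\langle\mathcal{A}_{\mathrm{disc}}\rangle}
\newcommand{\Yo}{\mathrm{Yo}^{s}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Cofib}{Cofib}
\DeclareMathOperator{\Fib}{Fib}

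\title{Sweepouts and the comparison of coarse homology theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bunke and Engel showed that the coarse motivic spectrum of a space of weakly finite asymptotic dimension is generated by discrete spaces. We replace covers by sweepouts, that is, by parametrized families of cuts. This gives the same conclusion for a class which contains bounded geometry spaces without Property~A, and even some without a coarse embedding into Hilbert space.

We then determine the exact hypothesis for the resulting comparison theorem for spectrum-valued coarse homology theories. A locally finite metric space satisfies this theorem with coefficients if and only if it has finite sweepout complexity. If its Rips complexes have bounded macroscopic dimension, then this is also equivalent to the comparison theorem without coefficients for all disjoint unions of its subspaces.
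\end{abstract}

\tableofcontents

\section{Introduction}

Coarse homology theories originate in Roe's index theory on complete manifolds, see \cite{Roe}. Bunke and Engel \cite{BE} axiomatized them as functors on the category of bornological coarse spaces and constructed a universal one, $\Yo\colon\BC\to\SpX$. Let $\Disc$ be the smallest cocomplete stable full subcategory of $\SpX$ which contains the motives of all discrete spaces. The main theorem of \cite{BE}, which grew out of Wright's proof \cite{Wr} of a theorem of Yu \cite{Yu}, says that $\Yo(X)\in\Disc$ if $X$ has weakly finite asymptotic dimension. Hence a transformation between coarse homology theories which is an equivalence on discrete spaces is an equivalence on $X$. An example is the coarse assembly map of a strong theory \cite[Prop.~10.1]{BE2}.

For the assembly map the hypothesis on $X$ has since been relaxed, at the price of assumptions on the theory. Building on \cite{GTY,RTY}, the papers \cite{BEKW,BE2} treat finite decomposition complexity. They require a weakly additive theory with transfers and a compactly generated target. Bunke \cite{Bu} obtains a phantom equivalence for theories with weak transfers under a homotopical version of finite asymptotic dimension.

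Finite asymptotic dimension and finite decomposition complexity both ask for decompositions of $X$, and for spaces of bounded geometry they imply Property~A. We will see that no decomposition is needed. It is enough to move $n$ cuts across $X$, depending on $n$ parameters, so that the intersection of the thickened cuts always has bounded components. This leads to the \emph{sweepout dimension} (Definition~\ref{d:dim}), which is at most the asymptotic dimension.

Let $X$ be a bornological coarse space.

\begin{theorem}[Theorem~\ref{t:motivic}]\label{i:motivic}
If $X$ has weakly finite sweepout dimension, then $\Yo(X)\in\Disc$.
\end{theorem}

Let $(X_j)_{j\in\N}$ be the tower of iterated mod $2$ homology covers of the figure eight. Its coarse disjoint union is the box space of Arzhantseva--Guentner--\v{S}pakula, which does not have Property~A \cite{AGS}.

\begin{theorem}[Theorem~\ref{t:box}]\label{i:box}
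This box space has weakly finite sweepout dimension, and so does every coarse disjoint union of finite connected covers $Y_j\to X_j$. Some of these spaces do not coarsely embed into Hilbert space.
\end{theorem}

Our next goal is a condition which is also necessary. We say that \emph{comparison holds for $X$} if every transformation between coarse homology theories with a compactly generated target which is an equivalence on discrete spaces is an equivalence on $X$. We say that it holds \emph{with coefficients} if this is even true for theories which are only defined on spaces over $X$ (Definition~\ref{d:over}). \emph{Finite sweepout complexity} (Definition~\ref{d:comp}) is a weakening of finite sweepout dimension in which the number of cuts may depend on their thicknesses.

\begin{theorem}[Theorem~\ref{t:suff}]\label{i:suff}
If $X$ has finite sweepout complexity, then comparison holds for $X$, even with coefficients.
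\end{theorem}

By Proposition~\ref{p:ex} this contains the non-equivariant results on finite decomposition complexity quoted above, without additivity or transfers.

Now let $X$ be a locally finite metric space. By a \emph{disjoint union of subspaces} of $X$ we mean a subspace of $\N_{min,min}\otimes X$.

\begin{theorem}[Section~\ref{s:nec}]\label{i:iff}
Consider the following assertions:
\begin{enumerate}
\item $X$ has finite sweepout complexity.
\item Comparison holds for $X$ with coefficients.
\item Comparison holds for every disjoint union of subspaces of $X$.
\end{enumerate}
Then $1\Leftrightarrow2\Rightarrow3$. If the Rips complexes of $X$ have bounded macroscopic dimension (Definition~\ref{d:macro}), then all three assertions are equivalent. The same is true if only spectrum-valued theories are considered.
\end{theorem}

The condition on the Rips complexes holds for groups with a finite classifying space and for box spaces of free groups. We do not know whether it can be dropped. We also do not know whether finite sweepout complexity suffices in Theorem~\ref{i:motivic}, that is, for arbitrary targets.

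Several ingredients have predecessors. Definition~\ref{d:dim} is modelled on the description of covering dimension by separators \cite{EO}. Letting the scale grow along a flasque ray is Wright's idea, and the combination of a transfer with compactness is taken from \cite{RTY,BEKW,Bu}. For Theorem~\ref{i:box} we use the walls of \cite{AGS} to run the colour reduction of Cole--Vishkin \cite{CV} backwards. The non-embeddable examples use relative expansion as in \cite{AT,DK}.

\section{Sweepouts}

In this section we introduce the two geometric conditions and give examples. We use the language of \cite{BE}.

\subsection{Basic definitions}

All entourages are symmetric and contain the diagonal. A family of subsets is \emph{uniformly bounded} if its members are $V$-bounded for one entourage $V$. A metric space is \emph{locally finite} if all distances and all balls are finite.

If $U$ is an entourage of $X$, then $X_U$ denotes $X$ with the coarse structure generated by $U$. We regard it as a graph with adjacency relation $U$. In $\Z^n\otimes X_U$ the points $(t,x)$ and $(t',x')$ are adjacent if $|t-t'|_\infty\le1$ and $(x,x')\in U$. A subset $Z$ of a graph spans a full subgraph, and its \emph{components} are those of this subgraph. We write $N^Z_r(C)$ for the set of points which are joined to $C\cap Z$ by a path in $Z$ of length at most $r$. We omit $Z$ if it is the whole graph.

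Let $X$ be a bornological coarse space.

\begin{ddd}
A subset $A$ of $\Z^n\times X$ is a half-space in direction $a$ if for every bounded subset $B$ of $X$ there is a number $T$ with
\[\{t_a\le -T\}\times B\subseteq A\cap(\Z^n\times B)\subseteq\{t_a\le T\}\times B\,.\]
An $n$-parameter sweepout of $X$ is a tuple $(A_1,\dots,A_n)$ of half-spaces in $\Z^n\times X$ in pairwise different directions.
\end{ddd}

For $Q\subseteq\Z^n$ let $A^-(Q)$ and $A^+(Q)$ be the images in $X$ of $(Q\times X)\cap A$ and $(Q\times X)\setminus A$. A \emph{unit cube} is a translate of $\{0,1\}^n$.

\begin{ddd}\label{d:dim}
$X$ has sweepout dimension at most $n$ if for every entourage $U$ there is an $n$-parameter sweepout such that the components in $X_U$ of the sets
\[\bigcap_{i=1}^n U[A_i^-(Q)]\cap U[A_i^+(Q)]\,,\]
for all unit cubes $Q$, form a uniformly bounded family in $X$. It has weakly finite sweepout dimension if $X_U$ has finite sweepout dimension for a cofinal set of entourages $U$.
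\end{ddd}

For the second condition the cuts are made one after the other. Given an entourage $U$, a sequence $r=(r_1,r_2,\dots)$ of positive integers and $Q\subseteq \Z^n$, we define subsets of the graph $X_U$ by
\begin{equation}\label{e:slice}
Z_0:=X\,,\qquad Z_i:=N^{Z_{i-1}}_{r_i}(A_i^-(Q))\cap N^{Z_{i-1}}_{r_i}(A_i^+(Q))\,.
\end{equation}
We call $Z_n$ the \emph{$r$-slice} over $Q$. Each step is monotone in $Z_{i-1}$, $r_i$, $U$ and $Q$.

\begin{ddd}\label{d:comp}
A sweepout is graded if for every $i$ the condition $(t,x)\in A_i$ only involves $x$ and the coordinates $t_a$ with $a\le3i$. The space $X$ has finite sweepout complexity if for all $U$ and $r$ there is a graded sweepout such that the components of the $r$-slices over all unit cubes form a uniformly bounded family in $X$.
\end{ddd}

To \emph{stretch} a sweepout by $L$ means to pull it back along $t\mapsto\lfloor t/L\rfloor$. Afterwards the conditions above hold for all $Q$ of diameter at most $L$. Pulling back along the projection shows that finite sweepout complexity passes from $X$ to all subspaces of $\N_{min,min}\otimes X$.

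\subsection{Examples}

A metric space $X$, possibly with infinite distances, has \emph{straight finite decomposition complexity} \cite{DZ} if the following holds. For all $R_1<R_2<\dots$ there are families of subsets $\cX_0=\{X\},\cX_1,\dots,\cX_k$ such that $\cX_k$ is uniformly bounded and every member of $\cX_{l-1}$ is the union of two $R_l$-disjoint subfamilies of $\cX_l$. This is implied by finite decomposition complexity.

\begin{prop}\label{p:ex}\mbox{}
\begin{enumerate}
\item Weakly finite asymptotic dimension implies weakly finite sweepout dimension.
\item Weakly finite sweepout dimension implies finite sweepout complexity.
\item Straight finite decomposition complexity implies finite sweepout complexity.
\end{enumerate}
\end{prop}

\begin{proof}
For $C\subseteq X$ let $H_i(C):=(\{t_i\le0\}\times X)\cup(\{t_i=1\}\times C)$. For every unit cube $Q$ we have
\begin{equation}\label{e:H}
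H_i(C)^-(Q)\subseteq C\quad\text{or}\quad H_i(C)^+(Q)\subseteq X\setminus C\,.
\end{equation}

1. Assume that $X_U$ has asymptotic dimension at most $n$, and let $V$ be one of its entourages. Then $X=P_0\cup\dots\cup P_n$, where the $V^5$-components of every $P_i$ are uniformly bounded \cite[Thm.~9.9]{Roe}. Set $A_i:=H_i(V[P_i])$ for $1\le i\le n$. By \eqref{e:H} each set in Definition~\ref{d:dim} lies in $P_0$ or in some $V^2[P_i]$.

2. Let $U$ and $r$ be given. We can assume that $X_U$ has sweepout dimension at most $n$, where $n\ge1$. Take the half-spaces $\{t_i\le0\}\times X$ for $i\le n$, followed by a sweepout as in Definition~\ref{d:dim} for $U^{\max(r_1,\dots,r_{2n})}$ in the coordinates $t_{n+1},\dots,t_{2n}$. The result is graded.

3. Let $U=\{d\le s\}$ and $r$ be given. Set $m_l:=\max\{r_i: i<2^{l+1}\}$, $\delta_0:=0$ and $\delta_{l+1}:=\delta_l+sm_l$. Choose families $\cX_0,\dots,\cX_k$ for numbers $R_l>2\delta_l+s$. For binary words $w$ of length $l\le k$ we define sets $X^w$ each of whose components lies within distance $\delta_l$ of a member of $\cX_l$. We start with $X^\emptyset:=X$. For each component of $X^w$ choose such a member, and colour those points of the component which are within distance $\delta_l$ of the first of its two subfamilies. Let $C^w$ be the set of coloured points, and set
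\[X^{w0}:=N_{m_l}^{X^w}(C^w)\,,\qquad X^{w1}:=N_{m_l}^{X^w}(X\setminus C^w)\,.\]
These sets have the required property by the choice of $R_{l+1}$. List the words of length less than $k$ by increasing length as $w_1,w_2,\dots$, and set $A_i:=H_i(C^{w_i})$. If $Z_{i-1}\subseteq X^{w_i}$, then by \eqref{e:H} the set $Z_i$ lies in $X^{w_i0}$ or $X^{w_i1}$. So every slice lies in some $X^w$ with $w$ of length $k$.
\end{proof}

\subsection{Box spaces of the free group}

In this subsection $G$ is a finite connected graph without loops or multiple edges.

\begin{ddd}\mbox{}
\begin{enumerate}
\item An integer-valued function $h$ on the vertices of $G$ is $k$-thin if for every $t$ in $\Z$ the set $N_k(\{h\ge t\})\cap N_k(\{h\le t\})$ spans a forest.
\item An enumeration $e_1,\dots,e_m$ of the edges is $k$-good if every cycle has a vertex of distance at least $k$ from $e_1\cup\dots\cup e_i$, where $e_i$ is the earliest edge of the cycle.
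\end{enumerate}
\end{ddd}

\begin{lem}\label{l:good}
$G$ has a $1$-good enumeration. If it has a $k$-thin function, then it has a $2k$-good enumeration.
\end{lem}

\begin{proof}
For the first claim order the vertices, and order the edges by their larger endpoint. If $x$ is the largest vertex of a cycle, then the cycle has an edge which precedes all edges at $x$.

Let $h$ be $k$-thin and let $g(x)$ be the maximum of $h$ on $N_k(\{x\})$. Then $\{g\ge t\}=N_k(\{h\ge t\})$ and $N_k(\{g\le t\})\subseteq\{h\le t\}$. So $\{g\ge t\}\cap N_{2k}(\{g\le t\})$ spans a forest. Order the edges by the minimum of $g$ on their endpoints. Let $e_i$ be the earliest edge of a cycle and let $t$ be its minimum. The cycle lies in $\{g\ge t\}$, so it has a vertex outside $N_{2k}(\{g\le t\})$. This vertex has distance at least $2k$ from $e_1\cup\dots\cup e_i$.
\end{proof}

\begin{lem}\label{l:lex}
If $G$ has a $k$-good enumeration, then its mod $2$ homology cover has a $k$-thin function.
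\end{lem}

\begin{proof}
Consider the cover of $G$ with vertices $(x,b)$ for $b$ in $\{0,1\}^m$, in which the lifts of $e_i$ change the digit $b_i$ and no other. Each of its components is the mod $2$ homology cover. We show that $h(x,b):=\sum_i b_i2^{m-i}$ is $k$-thin.

Assume that $N_k(\{h\ge t\})\cap N_k(\{h\le t\})$ contains a cycle. Then $0\le t<2^m$, so $t$ has binary digits $t_1,\dots,t_m$. Let $i$ be minimal such that the cycle contains a lift of $e_i$. Along the cycle $b_i$ changes exactly at these lifts. Hence between two consecutive ones there is an arc on which $b_i\ne t_i$. All vertices with given first $i$ digits different from $(t_1,\dots,t_i)$ lie strictly on one side of $t$. So from every vertex of the arc some path of length at most $k$ changes one of the first $i$ digits. Thus all vertices of the image $P$ of the arc in $G$ have distance less than $k$ from $e_1\cup\dots\cup e_i$.

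The walk $P$ only uses edges later than $e_i$, and the walk $e_iPe_i$ does not backtrack. So $P$ either joins the two ends of $e_i$, or it is closed and not constant. In both cases there is a cycle with all vertices on $P$ and no edge earlier than $e_i$. This contradicts $k$-goodness.
\end{proof}

Let $X_0$ be the figure eight and $X_{j+1}$ the mod $2$ homology cover of $X_j$. Let $Y_j\to X_j$ be finite connected covers, and let $Y$ be the coarse disjoint union of the graphs $Y_j$.

\begin{theorem}\label{t:box}\mbox{}
\begin{enumerate}
\item For a cofinal set of entourages $U$ the space $Y_U$ has sweepout dimension at most $1$.
\item The covers can be chosen such that $Y$ does not coarsely embed into Hilbert space.
\end{enumerate}
\end{theorem}

\begin{proof}
1. The graph $X_2$ has no loops or multiple edges. By Lemmas~\ref{l:good} and~\ref{l:lex} the graph $X_{3+l}$ has a $2^l$-thin function for every $l$. Let $U=\{d\le s\}$ with $s\ge1$, and let $V\subseteq\{d\le k\}$ be an entourage of $Y_U$. Choose $m$ so large that $X_m$ has a $2k$-thin function and that every $Y_j$ with $j\ge m$ has distance greater than $k$ from its complement. Let $h$ be the pull-back of this function to these $Y_j$, extended by zero, and set $A:=\{(t,y):t\le h(y)\}$.

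For $Q=\{t,t+1\}$ we have $A^-(Q)=\{h\ge t\}$ and $A^+(Q)=\{h\le t\}$. For $j\ge m$ a $V$-component of $V[A^-(Q)]\cap V[A^+(Q)]$ in $Y_j$ therefore lies in a component of the preimage of a forest in $X_m$. The latter has at most $|X_m|$ vertices. The remaining part of $Y$ is finite.

2. By Marcus--Spielman--Srivastava \cite{MSS} every finite simple $4$-regular graph has a double cover whose new adjacency eigenvalues are at most $2\sqrt3$. By iteration we get, for $j\ge2$, a cover $Y_j\to X_j$ of degree $2^j$ whose adjacency operator is at most $2\sqrt3$ on functions with vanishing fibre sums. It is connected since $2\sqrt3<4$.

Let $f$ be a $1$-Lipschitz map from $Y_j$ to Hilbert space, and let $\bar f$ be its fibrewise average. Then $f-\bar f$ is $2$-Lipschitz, so the mean of $\|f-\bar f\|^2$ is at most $c:=8/(4-2\sqrt3)$. Hence $f$ maps $2^{j-1}$ points of some fibre into a ball of radius $\sqrt{2c}$. The diameter of this set of points tends to infinity with $j$, which excludes a coarse embedding.
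\end{proof}

\section{The motivic theorem}

In this section we prove Theorem~\ref{i:motivic}. We begin with two facts about excision which will also be used in Section~\ref{s:suff}.

\subsection{Mayer--Vietoris boundaries}\label{s:MV}

Let $E$ be a coarse homology theory. Let $\cA^-$ and $\cA^+$ be big families on a space $W$ such that some member of $\cA^-$ and some member of $\cA^+$ cover $W$. Apply excision to the pairs $(A,\cA^+)$ and take the colimit over $A$ in $\cA^-$. This exhibits $E(W)$ as the push-out of $E(\cA^-)\leftarrow E(\cA^-\cap\cA^+)\to E(\cA^+)$. In particular there is a natural boundary map $E(W)\to\Sigma E(\cA^-\cap\cA^+)$.

Let $G$ be a graph. A subset $Z$ has three coarse structures: that of the graph it spans, the induced one, and an intermediate one. The last is generated by the entourages of $G$ restricted to pairs of points in the same component of $Z$, and we denote the resulting space by $\langle Z\rangle$. The bornology is always the induced one. If the components of $Z$ are uniformly bounded, then $\langle Z\rangle$ is coarsely equivalent to a discrete space.

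For $C\subseteq G$ set
\[C_r^-:=N_r(C)\,,\qquad C_r^+:=N_r(G\setminus C)\,,\qquad C^0_r:=\partial_rC:=C_r^-\cap C_r^+\,.\]
Let $\Lambda$ be the poset $(-\leftarrow0\to+)$. For subsets $C_1,\dots,C_m$ and $\lambda$ in $\Lambda^m$ we set $C_r^\lambda:=\bigcap_a(C_a)_r^{\lambda_a}$. Let $\cZ=(Z_r)_{r\in\N}$ be a big family on $G$, and let $G'$ be a subset of $G$.

\begin{lem}\label{l:cover}
There is an equivalence, natural in $G'$,
\[\colim_{r\in\N}\ \colim_{\lambda\in\Lambda^m}E\big((Z_r\cap C^\lambda_r)\cap G'\big)\xrightarrow{\simeq}E(\cZ\cap G')\,.\]
Here the sets $Z_r\cap C^\lambda_r$ may carry any of the three structures, and their intersections with $G'$ are considered as subspaces.
\end{lem}

\begin{proof}
For the induced structures apply the push-out above $m$ times. For fixed $\lambda$ the family $(Z_r\cap C_r^\lambda)_r$ is big. So every induced entourage of one member is an entourage of the graph spanned by a later member. By $u$-continuity the three colimits agree.
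\end{proof}

Let $(A_1,\dots,A_n)$ be a sweepout of a space $Y$. Let $\cA_i^-$ and $\cA_i^+$ be the big families on $\Z^n\otimes Y$ generated by $A_i$ and its complement, and set $\cZ:=\bigcap_i\cA_i^-\cap\cA_i^+$. For $Y'\subseteq Y$ let $\cZ|_{Y'}:=\cZ\cap(\Z^n\times Y')$.

\begin{lem}\label{l:degree}
The members of $\cZ$ project properly to $Y$. The composition
\[E(\Z^n\otimes Y')\to\Sigma^nE(\cZ|_{Y'})\to\Sigma^nE(Y')\]
of the $n$ boundary maps with the projection is an equivalence. Both maps are natural in $Y'$.
\end{lem}

\begin{proof}
Let $a$ be the direction of $A_i$. Let $\cM_i^-$ (respectively $\cM_i^+$) be the family of all subsets on which $t_a$ is bounded above (respectively below) over every bounded subset of $Y$. These are big families, and the members of $\bigcap_i\cM_i^-\cap\cM_i^+$ project properly to $Y$. Since $\cA_i^\pm\subseteq\cM_i^\pm$, the composition agrees by naturality with the one formed from the families $\cM^\pm_i$. We may therefore replace $A_i$ by $\{t_a\le0\}\times Y$. Then every boundary map is an equivalence, because the two halves are flasque. The projection is a coarse equivalence on a cofinal set of members.
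\end{proof}

\subsection{Spaces of finite sweepout dimension}

Let $X$ be a bornological coarse space.

\begin{theorem}\label{t:motivic}
If $X$ has weakly finite sweepout dimension, then $\Yo(X)\in\Disc$.
\end{theorem}

\begin{proof}
Let $E$ be the composition of $\Yo$ with the Verdier quotient by $\Disc$. It is a coarse homology theory which vanishes on discrete spaces, and we must show that $E(X)\simeq0$. By $u$-continuity we can assume that $X=X_U$ has sweepout dimension at most $n$. For $k\ge1$ choose a sweepout $A^k$ as in Definition~\ref{d:dim} for $U^k$, with $A^k_i$ in direction $i$, and stretch it by $2k$.

\textbf{A sweepout of the half-cylinder.}
All intervals below consist of integers. The space $W:=[1,\infty)\otimes X$ is flasque. Let $J_k:=[k^2,(k+1)^2)$. For $\epsilon$ in $\{0,1\}$ and $s\ge1$ choose $k_\epsilon(s)\ge1$ of parity $\epsilon$ such that $J_{k_\epsilon(s)}$ is as close to $s$ as possible. We write the points of $G:=\Z^{2n}\otimes W$ as $(t,s,x)$ with $t=(t^0,t^1)$ in $\Z^n\times\Z^n$. The sets
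\[A_{\epsilon,i}:=\{(t,s,x):(t^\epsilon,x)\in A_i^{k_\epsilon(s)}\}\]
form a $2n$-parameter sweepout of $W$. The sets $Z_r:=\bigcap_{\epsilon,i}\partial_rA_{\epsilon,i}$ for $r\ge1$ are cofinal in the family $\cZ$ of Lemma~\ref{l:degree}. We form the sets $C_r^\lambda$ from the $4n+1$ subsets
\[\{\lfloor\sqrt s\rfloor\text{ is even}\}\,,\qquad\{\lfloor t_a/k_\epsilon(s)\rfloor\text{ is even}\}\quad(1\le a\le2n,\ \epsilon\in\{0,1\})\]
of $G$. For an interval $I$ we set
\[H_r(I):=\colim_\lambda E\big(\langle Z_r\cap C_r^\lambda\rangle\cap\{s\in I\}\big)\,.\]

\textbf{Vanishing on distant finite intervals.}
Let $s_r:=(10r+1)^2$. We claim that
\begin{equation}\label{e:far}
H_r([s,s'])\simeq0\quad\text{for } s_r\le s\le s'<\infty\,.
\end{equation}
Let $D$ be a component of $Z_r\cap C_r^\lambda$ with a point over $[s_r,\infty)$. Because of the first of the $4n+1$ subsets, $D$ lies over $N_r(J_k)$ for a single $k\ge10r$. Let $\epsilon$ be the parity of $k$. Then $k_\epsilon=k$ on $N_{2r}(J_k)$. Because of the other subsets, the parameters $t$ of the points of $D$ form a set of diameter at most $k+2r$. Let $Q$ be the $r$-neighbourhood of the corresponding set of values $t^\epsilon$. It has diameter at most $2k$. Since $D\subseteq Z_r$, the image of $D$ in $X$ is a connected subset of $\bigcap_iU^k[(A_i^k)^-(Q)]\cap U^k[(A_i^k)^+(Q)]$. So the diameter of $D$ in $G$ is bounded in terms of $k$. Only finitely many $k$ occur over $[s,s']$. The spaces in the definition of $H_r([s,s'])$ are therefore coarsely equivalent to discrete ones, which proves \eqref{e:far}.

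\textbf{Passage to infinity.}
Set
\[M_r:=\Cofib\big(\colim_{s}H_r([1,s])\to H_r([1,\infty))\big)\,,\]
\[M:=\Cofib\big(\colim_sE([1,s]\otimes X)\to E(W)\big)\simeq\Sigma E(X)\,.\]
By Lemmas~\ref{l:cover} and~\ref{l:degree} the projection $p\colon\colim_rM_r\to M$ has a right inverse. It remains to show that $p$ is zero.

By excision and \eqref{e:far} the map $H_r([s,\infty))\to M_r$ is an equivalence for $s\ge s_r$. Consider the subposet $P:=\{(r,s):s\ge s_r\}$ of $\N\times\N^{\mathrm{op}}$. The map $(r,s)\mapsto r$ is cofinal. Indeed, the inequalities $(r_0,s)\le(r,s)$ retract the subposet $\{r\ge r_0\}$ onto a non-empty totally ordered set. Hence
\[\colim_{(r,s)\in P}H_r([s,\infty))\to\colim_rM_r\]
is an equivalence. Its composition with $p$ factors through $E(W)\simeq0$.
\end{proof}

\section{Comparison of coarse homology theories}\label{s:suff}

In this section we prove Theorem~\ref{i:suff}. A homology class will itself determine the sequence $r$ to which Definition~\ref{d:comp} is applied.

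Let $X$ be a bornological coarse space.

\begin{ddd}\label{d:over}
A space over $X$ is a bornological coarse space $W$ with a closeness class of controlled maps $\pi\colon W\to X$. Morphisms are morphisms in $\BC$ which preserve these classes. A coarse homology theory over $X$ is a functor on this category which is coarsely invariant, excisive and $u$-continuous, and which vanishes on $W$ if flasqueness of $W$ is implemented by a map $f$ with $\pi\circ f=\pi$ for some representative $\pi$.
\end{ddd}

Every coarse homology theory gives a theory over $X$. The arguments of Subsection~\ref{s:MV} apply without change to theories over $X$.

Let $E$ be a theory over $X$, and let $K$ be a compact object of its target. We write $E_*(-):=\pi_*\mathrm{map}(K,E(-))$. If a graph is divided into two sets with no edge between them, then $E$ of the graph splits accordingly. Fix an entourage $U$ and a class $y$ in $E_*(X_U)$.

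\begin{lem}\label{l:transfer}
There is a class in $E_*(\N_{min,min}\otimes X_U)$ whose projection to every copy of $X_U$ is $\pm y$.
\end{lem}

\begin{proof}
In the flasque graph $[0,\infty)\otimes X_U$ let $C:=\{(s,x):\lfloor\sqrt s\rfloor\text{ is even}\}$, and place $y$ at $s=0$. By the Mayer--Vietoris sequence and Lemma~\ref{l:cover} there are $r$ and a class $z$ on the graph $\partial_rC$ which maps to $y$ on the graph $C_r^-$ and to $0$ on the graph $C^+_r$. Each of these three graphs is a union of blocks $I\times X$, where the $I$ are finite, pairwise non-adjacent intervals. Let $z_I$ in $E_*(X_U)$ be the projection of $z$ to a block of $\partial_rC$.

For all but finitely many of these blocks, $I$ is the right end of a block of one of $C_r^\pm$ and the left end of a block of the other. Sum over the blocks of $C^-_r$, and over those of $C^+_r$, which end no later than $I$. This shows that one of $\sum_{I'\le I}z_{I'}$ and $\sum_{I'<I}z_{I'}$ equals $y$ and the other equals $0$. So $z_I=\pm y$. Now discard the exceptional blocks and collapse the remaining intervals to points.
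\end{proof}

\begin{theorem}\label{t:suff}
Assume:
\begin{enumerate}
\item $X$ has finite sweepout complexity.
\item $E$ has a compactly generated target and vanishes on discrete spaces over $X$.
\end{enumerate}
Then $E(X)\simeq0$.
\end{theorem}

Theorem~\ref{i:suff} follows by applying this to the cofibre of a transformation.

\begin{proof}
By $u$-continuity and compact generation it suffices to show that every class $y$ as above maps to zero in $E_*(X)$.

For every finite sequence $(r_1,\dots,r_n)$ which admits an $n$-parameter sweepout as in Definition~\ref{d:comp}, we choose one. Let $J$ be the countable set of pairs $j=(A,L)$ of a chosen sweepout and a positive integer. Let $A^j$ be $A$ stretched by $L^2$. Since $A$ is graded, we can regard $A_i^j$ as a subset of $\Z^{3i}\times X$, adding unused coordinates if necessary. We set $A_i^j:=\emptyset$ if $i$ exceeds the number of parameters. Let $B_i:=\bigsqcup_jA_i^j\subseteq\Z^{3i}\times J\times X$.

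We define graphs $Y_i$, classes $y_i$ in $E_*(Y_i)$ and integers $r_i$ by induction. Let $Y_0:=J_{min,min}\otimes X_U$, with the class $y_0$ of Lemma~\ref{l:transfer}. The threefold suspension of $y_{i-1}$ is a class on the graph $\Z^3\otimes Y_{i-1}$. Take its boundary for the decomposition of this graph by $B_i$. By Lemma~\ref{l:cover} and compactness of $K$, the boundary is represented by a class $y_i$ on the graph $Y_i:=\partial_{r_i}B_i$ for some $r_i\ge1$. Here $\partial_{r_i}$ is formed in $\Z^3\otimes Y_{i-1}$.

By assumption there is an $n$ such that a sweepout $A$ has been chosen for $(r_1,\dots,r_n)$. For $1\le a\le3n$ let $C_a\subseteq Y_n$ be the set where $\lfloor t_a/L\rfloor$ is even, $L$ being the second entry of the index $j$. By Lemma~\ref{l:cover} and compactness, $y_n$ comes from $\colim_\lambda E(C_\rho^\lambda)$ for some $\rho$, where the $C^\lambda_\rho$ are considered as graphs. Now fix $j=(A,L)$ with
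\[L>2\rho+1\,,\qquad L^2\ge L+2\rho+2(r_1+\dots+r_n)\,,\]
and project everything to the summand indexed by $j$. Let $\bar y$ be the image of $y_n$ in $E_*(\Z^{2n}\otimes X)$ under the map which forgets the first $n$ coordinates. Boundary maps are natural and commute with suspension up to sign. So by Lemma~\ref{l:degree}, applied to $Y=\Z^{2n}\otimes X$, the class $\bar y$ corresponds under an isomorphism to the image of $y$ in $E_*(X)$.

On the other hand, let $D$ be a component of $C_\rho^\lambda$. Its parameters form a set of diameter at most $L+2\rho$. Let $Q$ be the $(r_1+\dots+r_n)$-neighbourhood of the projection of this set to $\Z^n$. It has diameter at most $L^2$. Projecting paths in $\Z^3\otimes Y_{i-1}$ to $X$, we see by induction on $i$ that $D$ maps into the $r$-slice of $A^j$ over $Q$. Hence the components $D$ are uniformly bounded in $\Z^{3n}\otimes X$. Form the spaces $\langle C_\rho^\lambda\rangle$ using the entourages of $\Z^{3n}\otimes X$. They are coarsely equivalent to discrete spaces, and $\bar y$ comes from $\colim_\lambda E(\langle C_\rho^\lambda\rangle)\simeq0$.
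\end{proof}

\section{Necessity of sweepouts}\label{s:nec}

In this section we prove Theorem~\ref{i:iff}. The implications $1\Rightarrow2$ and $1\Rightarrow3$ follow from Theorem~\ref{t:suff}. For the converses we construct spectrum-valued theories which vanish on discrete spaces, and from whose vanishing we can read off a sweepout.

Throughout, $X$ is a locally finite metric space. We fix an entourage $U$ and a sequence $r_1\le r_2\le\dots$ of positive integers. Subsets of $X$ are regarded as subgraphs of $X_U$.

\subsection{Cutting presheaves}

Let $F$ be a non-empty finite subset of $X$ and $T:=|F|$. We fix a sequence $(\rho_u)_{u\in\Z}$ in which every function $F\to\{0,\dots,T\}$ occurs, and no other. Set
\[C:=\{(u,t,x)\in\Z^2\times F: t\le\rho_u(x)\}\,.\]
For an integer $r\ge1$, a subset $Z$ of $F$ and a closed cell $q$ of the unit cubical structure on $\R^2$ let
\[Z_q:=N^Z_r(C^-(q\cap\Z^2))\cap N_r^Z(C^+(q\cap\Z^2))\,.\]
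This set is empty if $q$ lies in $\Pi:=\{(u,t):t\notin(0,T+1)\}$. For a vertical edge we have
\begin{equation}\label{e:vertical}
Z_{\{u\}\times[t,t+1]}=N_r^Z(\{\rho_u\ge t\})\cap N_r^Z(\{\rho_u\le t\})\,.
\end{equation}

A \emph{presheaf} is a contravariant functor from the subsets of $F$ to spectra which vanishes on $\emptyset$. We regard presheaves of pointed simplicial sets as such via $\Sigma^\infty$. We define
\[(L_r\cF)(Z):=\Sigma^{-1}\colim_q\cF(Z_q)\,,\]
where the cells are ordered by reverse inclusion. The functor $L_r$ preserves colimits and lowers connectivity by at most one.

Let $K$ be a subcomplex. The diagram with value $0$ on the cells of $K$ and constant value $M$ on the other cells has colimit $M\wedge\R^2/K$. Since $\R^2/\Pi\simeq S^1$, the restrictions $\cF(Z)\to\cF(Z_q)$ give a natural map $\eta\colon\cF\to L_r\cF$. Every vertical line represents the generator of $\R^2/\Pi$. Hence $\eta$ can be computed on the cells of any single line $\{u\}\times\R$.

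We set $L^n:=L_{r_1}\cdots L_{r_n}$, with transition maps $L^n(\eta)\colon L^n\to L^{n+1}$. Thus
\[L^n\cF(F)\simeq\Sigma^{-n}\colim_{q}\cF(F_q)\,,\]
where $q=q_1\times\dots\times q_n$ runs through the cells of $\R^{2n}$, and $F_q$ is obtained by $n$ cuts as in \eqref{e:slice}.

Let $\one$ be the presheaf with value $S^0$ on non-empty sets. Let $\one_{>S}$ be its quotient with value $S^0$ on sets of diameter greater than $S$ in $X$, and $0$ on all others. The generator of $\pi_0\one(F)$ gives classes in $\pi_0L^n\one(F)$ and $\pi_0L^n\one_{>S}(F)$, which we denote by $1$.

\begin{prop}\label{p:convert}
Assume that for all $U$ and $(r_i)_i$ there are $n$ and $S$ such that $1=0$ in $\pi_0L^n\one_{>S}(F)$ for every $F$. Then $X$ has finite sweepout complexity.
\end{prop}

\begin{proof}
We can assume that $n\ge1$. We first construct a graded $(2n+4)$-parameter sweepout of $F$ whose slices have diameter at most $S$. Its directions will not depend on $F$.

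Use the coordinates $(u_1,t_1,\dots,u_n,t_n)$ on $\R^{2n}$. Let $K$ be the subcomplex of cells $q$ for which $F_q$ is empty or has diameter at most $S$. Let $K_0\subseteq K$ consist of the cells with a factor in $\Pi$. The assumption says that $S^n\simeq\R^{2n}/K_0\to\R^{2n}/K$ is stably null-homotopic.

For $p$ in $\R^{2n}$ let $q(p)$ be the cell spanned by the lattice points within $\ell^\infty$-distance $2/3$ of $p$. The set $B:=\{p:q(p)\not\subseteq K\}$ is a closed polyhedron whose complement is an open regular neighbourhood of $K$. For $K_0$ the same construction gives $B_0=\R^n\times[\frac13,T+\frac23]^n$. Alexander duality identifies $\pi_n^s(\R^{2n}/K)$ with the stable cohomotopy group $\pi_s^n(B^+)$ of the one-point compactification, naturally for the inclusion $B\subseteq B_0$. Since the proper map $u=(u_1,\dots,u_n)$ generates $\pi^n_s(B_0^+)$, it represents zero in $\pi^n_s(B^+)$.

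We add four coordinates $w$ and set $B':=B\times\R^4$ and $v:=(u,w)\colon\R^{2n+4}\to\R^{n+4}$. By the exact sequence of a pair, for large $R$ the stable class of $v\colon B'\cap\{|v|_\infty=R\}\to S^{n+3}$ extends over $B'\cap\{|v|_\infty\le R\}$. We have $\dim B'\le 2(n+3)-2$, so by Freudenthal's theorem the map itself extends. By Tietze's theorem we get a continuous map $g\colon\R^{2n+4}\to\R^{n+4}$ without zeros on $B'$ such that $g-v$ has compact support. It is uniformly continuous, and $|g|$ is bounded away from zero on $B'$.

Take the parameter lattice $\frac1N\Z^{2n+4}$. For $i\le n$ let $A_i$ be the pull-back of $C$ along the map which rounds $(u_i,t_i)$ to a nearest point of $\Z^2$. For $a\le n+4$ let $A_{n+a}:=\{g_a\le0\}\times F$. This is a sweepout, and it is graded since $2n+4\le3(n+1)$. If the slice over a cube of side $1/N$ is not empty, then every $g_a$ has a zero on the convex hull of the cube. For large $N$ the cube then misses $B'$. So its vertices round into a single cell $q(p)$ of $K$, and its slice lies in $F_{q(p)}$.

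It remains to pass from finite subsets to $X$. Let $U=\{d\le s\}$ and an increasing sequence $r$ be given. Choose a base point $x_0$ and $\ell>(2r_1+1)s$. Let $P$ be the set of $x$ for which $\lfloor d(x_0,x)/\ell\rfloor$ is even. The graphs $X^0:=N_{r_1}(P)$ and $X^1:=N_{r_1}(X\setminus P)$ have finite components. Apply the construction above to these components and the sequence $(r_{2i+1})_i$. This gives sweepouts $A^\epsilon$ of $X^\epsilon$, which we extend to $X$ by standard half-spaces. Now use $H_1(P)$ as the first half-space and $A^\epsilon_i$ as the $(2i+\epsilon)$-th, placing the $a$-th coordinate of $A^\epsilon$ at position $2a+\epsilon$. This sweepout is graded. By \eqref{e:H} and monotonicity each of its slices lies in a slice of $A^0$ or $A^1$. So the components of its slices have diameter at most $S$.
\end{proof}

The next lemma will give excision. Its proof uses fibrewise joins, as in the theory of the Schwarz genus. Let $\cF$ be a presheaf of pointed simplicial sets, and let $m,n,M$ be integers with $n\ge0$, $M\ge1$ and $M>m+n$.

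\begin{lem}\label{l:kill}
Assume that for every $Z$ and every simplex $\sigma$ of $\cF(Z)$ there is an integer $u$ such that $\sigma$ restricts to the base point on the sets \eqref{e:vertical} for $r=r_{n+M}$ and all $t$. Then $\pi_mL^n\cF(Z)\to\pi_mL^{n+M}\cF(Z)$ is zero for every $Z$.
\end{lem}

\begin{proof}
Let $J_\sigma$ be the non-empty set of all such $u$. It can only grow under restrictions and simplicial operators. Its unreduced suspension $J_\sigma^\diamond$, the mapping cone of $(J_\sigma)_+\to S^0$, is connected. We define presheaves $\cF^k$ by taking in each simplicial degree the wedge
\[\bigvee_{\sigma\ne*}(J_\sigma^\diamond)^{\wedge k}\]
over the simplices of $\cF(Z)$, and then passing to the diagonal. Then $\cF^0=\cF$, and $\cF^k$ is $k$-connective.

Let $\cF^k_u$ be the subpresheaf of the summands with $u\in J_\sigma$. The cone of $\bigvee_u\cF^k_u\to\cF^k$ is $\cF^{k+1}$. Let $r\le r_{n+M}$. The restrictions $\cF_u^k(Z)\to\cF_u^k(Z_q)$ are constant for all cells $q$ of $\{u\}\times\R$. So $\eta\colon\cF^k_u\to L_r\cF_u^k$ is zero as a map of presheaves. By naturality $\eta\colon\cF^k\to L_r\cF^k$ factors through $\cF^{k+1}$. Again by naturality of $\eta$ and induction, the map $\cF\to L_{r_{n+1}}\cdots L_{r_{n+M}}\cF$ factors through $\cF^M$. Finally, $L^n\cF^M(Z)$ is $(M-n)$-connective.
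\end{proof}

\subsection{A coarse homology theory which vanishes on discrete spaces}

Let $W$ be a set with an entourage $V$, and let $Z$ be a finite subset of $X$. Let $h_{W,V}(Z)$ be the simplicial set whose $k$-simplices are the tuples $(\sigma_0,\dots,\sigma_k)$ of maps $Z\to W$ with
\[(\sigma_a(x),\sigma_b(x'))\in V\quad\text{for all $a,b$ and all $x,x'$ in $Z$ with $(x,x')\in U$}\,.\]
Let $\bar h_{W,V}(Z)$ be its pointed quotient by the tuples of constant maps, with $\bar h_{W,V}(\emptyset)=*$. Two maps $f,g\colon W\to W'$ induce simplicially homotopic maps of presheaves $\bar h_{W,V}\to\bar h_{W',V'}$ if $V'$ contains the images of $V$ under $f\times f$, $f\times g$ and $g\times g$.

Fix a countable family of finite sets $Z_i\subseteq F_i\subseteq X$, and form $L^n$ at $Z_i$ with respect to $F_i$. For a bornological coarse space $W$ and a sequence $\mathbf W=(W_j)_{j\in\N}$ of subsets we define
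\begin{equation}\label{e:theta}
\Theta(\mathbf W):=\colim_{V,n}\ \prod_{i,j}L^n\bar h_{W_j,V}(Z_i)\,,
\end{equation}
where $V$ runs through the entourages of $W$. Let $\Theta(W)$ be the value on the constant sequence $W_j=W$. Call $\mathbf W$ \emph{escaping} if every bounded set meets $W_j$ for only finitely many $j$. Let $\Theta^\infty(W)$ be the filtered colimit of $\Theta(\mathbf W)$ over the escaping sequences, and set
\[E(W):=\Cofib(\Theta^\infty(W)\to\Theta(W))\,.\]
Entourages and escaping sequences push forward along morphisms. So these formulas define functors, by left Kan extension from the category of spaces equipped with such data.

There is a variant $E^X$ for spaces $(W,\pi)$ over $X$. Here we only admit simplices for which the graphs of all $\sigma_a$ lie in a subset $\Gamma$ of $X\times W$. In \eqref{e:theta} we then take a further colimit over all $\Gamma$ on which $d(x,\pi(w))$ is bounded.

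\begin{prop}\label{p:theory}
$E$ is a coarse homology theory, and $E^X$ is a coarse homology theory over $X$. Both vanish on discrete spaces.
\end{prop}

\begin{proof}
The same arguments apply to both. All properties except vanishing on flasques hold for $\Theta$ and $\Theta^\infty$ separately. The $u$-continuity is clear from \eqref{e:theta}. Close morphisms induce the same maps on homotopy groups by the simplicial homotopies above, which gives coarse invariance.

\textbf{Discrete spaces.}
If $V$ is the diagonal, then a simplex over $Z$ is constant on each component of $Z$. Choose $u$ such that $\rho_u$ numbers these components. Then each set \eqref{e:vertical} is empty or a single component. Lemma~\ref{l:kill} applies to all factors in \eqref{e:theta} with the same $M$. So all homotopy groups of the colimit vanish.

\textbf{Excision.}
Let $(W',\cY)$ be a complementary pair on $W$. For $Y$ in $\cY$ the subpresheaves $\bar h_{W_j\cap W',V}$ and $\bar h_{W_j\cap Y,V}$ of $\bar h_{W_j,V}$ intersect in $\bar h_{W_j\cap W'\cap Y,V}$. The total cofibre of the excision square is therefore given by \eqref{e:theta} with $\bar h_{W_j,V}$ replaced by
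\[\cF:=\bar h_{W_j,V}/(\bar h_{W_j\cap W',V}\cup\bar h_{W_j\cap Y,V})\,,\]
and with an additional colimit over $Y$. Given $m,n,V$, choose $M$ as in Lemma~\ref{l:kill} and set $r:=r_{n+M}$. Enlarge $Y$ so that it contains $V^{2r+1}[W\setminus W']$. For a simplex $\sigma$ over $Z$ let $D$ be the set of $x$ with $\sigma_a(x)\notin W'$ for some $a$. Choose $u$ such that $\rho_u$ is the indicator function of $N^Z_r(D)$. Each set \eqref{e:vertical} lies in $Z\setminus D$, where $\sigma$ has values in $W'$, or in $N^Z_{2r}(D)$, where it has values in $Y$. By Lemma~\ref{l:kill} the total cofibre vanishes.

\textbf{Flasque spaces.}
Let $f$ implement flasqueness of $W$. For every $V$ there is an entourage $V'$ such that all powers $f^k$ induce homotopic maps $\bar h_{W,V}\to\bar h_{W,V'}$. Apply $f^j$ to the factors with index $j$. This moves every class in $\pi_*\Theta(W)$ to the escaping sequence $(f^j(W))_j$, so $\pi_*\Theta^\infty(W)\to\pi_*\Theta(W)$ is surjective.

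For injectivity let $(W_j)_j$ be escaping. The sequence $W'_j:=f^j(W)\cup\bigcup_{k\ge0}f^k(W_j)$ is escaping as well, because $\bigcup_kf^{-k}(B)$ is bounded for every bounded set $B$. The inclusion $W_j\to W_j'$ and the map $f^j$ induce homotopic maps $\bar h_{W_j,V}\to\bar h_{W'_j,V'}$, and $f^j$ factors through $W$. So a class on $(W_j)_j$ which vanishes in $\Theta(W)$ already vanishes on $(W_j')_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{i:iff}, $2\Rightarrow1$]
Let $Z_i=F_i$ run through all non-empty finite subsets of $X$. The inclusions $F_i\to X$, placed in all factors $(i,j)$, define a class in $\pi_0\Theta(X)$. Since $E^X(X)\simeq0$, it comes from an escaping sequence $(W_j)_j$ at some stage $V$, $n$ and $\Gamma=\{d\le S\}$.

Given $F$, choose $j$ such that $W_j$ misses the $S$-neighbourhood of $F$. Then $\bar h_{W_j,V}$ is trivial on all subsets of $F$. So the class of the inclusion vanishes in $\pi_0L^n\bar h_{X,V}(F)$. There is no constant simplex with graph in $\Gamma$ over a set of diameter greater than $2S$. Hence there is a map of presheaves $\bar h_{X,V}\to\one_{>2S}$ which sends every simplex over such a set to the non-base point. It takes the class of the inclusion to $1$. Now apply Proposition~\ref{p:convert}.
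\end{proof}

\subsection{Removing the coefficients}

Without $\Gamma$ we have no control over the constant simplices. We will recover it from naturality with respect to subspaces.

Let $P_s(X)$ be the Rips complex, whose simplices are the subsets of diameter at most $s$. The \emph{size} of a subset $O$ of $P_s(X)$ is the diameter of the set of vertices of all simplices which meet $O$.

\begin{ddd}\label{d:macro}
The Rips complexes of $X$ have bounded macroscopic dimension if there is an integer $d$ such that every $P_s(X)$ has an open cover of multiplicity at most $d+1$ by sets of uniformly bounded size.
\end{ddd}

For a group $G$ with a finite classifying space one pulls back the open stars along an equivariant map $P_s(G)\to EG$. For a graph of sufficiently large girth one uses a map from its Rips complex to the graph which sends each simplex into the tree it spans.

From now on we assume that comparison holds for all disjoint unions of subspaces of $X$. We write $\bar h_{Y,s}$ for $\bar h_{Y,\{d\le s\}}$.

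\begin{lem}\label{l:uniform}
For all $m,n,s$ there are $n'\ge n$ and $s'\ge s$ such that
\[\pi_mL^n\bar h_{Y,s}(Z)\to\pi_mL^{n'}\bar h_{Y,s'}(Z)\]
is zero for all finite $F\subseteq X$ and all subsets $Y,Z$ of $F$.
\end{lem}

\begin{proof}
Otherwise there are, for every $i$ in $\N$, sets $F_i,Y_i,Z_i$ and a class $z_i$ which survives to the stage $(n+i,s+i)$. Let $E$ be the theory for the family $(Z_i\subseteq F_i)_i$, and let $W:=\bigsqcup_iY_i\subseteq\N_{min,min}\otimes X$. Since $E(W)\simeq0$, the class $(z_i)_{i,j}$ in $\pi_m\Theta(W)$ comes from an escaping sequence $(W_j)_j$ at some stage $(n+i,s+i)$. For this $i$ choose $j$ with $W_j\cap Y_i=\emptyset$. A retraction $W\to Y_i$ which is constant outside $Y_i$ induces a map $\bar h_{W,s+i}\to\bar h_{Y_i,s+i}$ which is trivial on $\bar h_{W_j,s+i}$. So $z_i$ vanishes at this stage, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{i:iff}, $3\Rightarrow1$]
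Let $d$ be as in Definition~\ref{d:macro}. For a finite complex $P$ let $D(P)$ be the Spanier--Whitehead dual of $\Sigma_+^\infty P$.

\textbf{A natural transformation.}
Let $I$ be a finite poset whose chains have at most $d+2$ elements, and let $(Y_\alpha)_{\alpha\in I}$ be an increasing family of subsets of some $F$. The inclusions $Y_\alpha\to Y_\beta$ define a class in $\pi_0$ of the end $\int_\alpha L^n\bar h_{Y_\alpha,s}(Y_\alpha)$, as soon as $U\subseteq\{d\le s\}$. This end has a finite filtration with subquotients
\[\prod_{\alpha_0<\dots<\alpha_k}\Sigma^{-k}L^n\bar h_{Y_{\alpha_k},s}(Y_{\alpha_0})\,,\qquad 0\le k\le d+1\,.\]
After $d+2$ applications of Lemma~\ref{l:uniform} the class vanishes. The stage $(n,s)$ at which this happens does not depend on $F$, $I$ or the family, and we fix it.

The tuples of constant maps form a simplicial set which is naturally equivalent to the Rips complex. So we have a cofibre sequence of presheaves
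\[P_s(Y)_+\wedge\one\to(h_{Y,s})_+\wedge\one\to\bar h_{Y,s}\,.\]
The class of the inclusions is already defined for the middle term, and the projection to $\one$ sends it to $1$. By the vanishing it lifts to $\int_\alpha P_s(Y_\alpha)_+\wedge L^n\one(Y_\alpha)$. By duality the lift is a natural transformation
\begin{equation}\label{e:tau}
\tau_\alpha\colon D(P_s(Y_\alpha))\to L^n\one(Y_\alpha)\quad\text{with}\quad\tau_\alpha(1)=1\,.
\end{equation}

\textbf{The choice of the family.}
Choose a cover of $P_s(X)$ as in Definition~\ref{d:macro}, with sizes at most $S_0$. Given $F$, choose finitely many members which cover $P:=P_s(F)$. Let $N$ be the poset of simplices of the nerve of the induced cover of $P$. For $\alpha$ in $N$ let $O_\alpha\subseteq P$ be the corresponding intersection. Let $B_\alpha$ be the set of vertices of the simplices of $P$ which meet $O_\alpha$, and set $Y_\alpha:=F\setminus B_\alpha$. We obtain $I$ from $N$ by adding a largest element $\infty$ with $B_\infty:=\emptyset$.

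Let $B'_\alpha:=N^F_{r_1+\dots+r_n}(B_\alpha)$. Its diameter is bounded by a number $S$ independent of $F$ and $\alpha$. Induction on the number of cuts shows that $F_q\setminus B_\alpha'\subseteq(Y_\alpha)_q$ for every cell $q$ of $\R^{2n}$. Setting $\one_\alpha(Z):=\one(Z\setminus B'_\alpha)$, we therefore have restriction maps $L^n\one(Y_\alpha)\to L^n\one_\alpha(F)$, natural in $\alpha$. Let $\cG_\alpha:=\Fib(\one\to\one_\alpha)$. Together with \eqref{e:tau} we get a commutative square
\[\begin{array}{ccc}
\colim\limits_{\alpha\in N^{\mathrm{op}}}\Fib\big(D(P)\to D(P_s(Y_\alpha))\big)&\longrightarrow&L^n\big(\colim\limits_{\alpha\in N^{\mathrm{op}}}\cG_\alpha\big)(F)\\
\downarrow&&\downarrow\\
D(P)&\xrightarrow{\ \tau_\infty\ }&L^n\one(F)\,.
\end{array}\]

The fibre in the upper left corner is the compactly supported stable cohomotopy spectrum $D_c$ of the open set $P\setminus P_s(Y_\alpha)$, which contains $O_\alpha$. By Mayer--Vietoris we have $\colim_\alpha D_c(O_\alpha)\simeq D(P)$. So the left vertical map has a right inverse, and $1$ lies in the image of the right vertical map.

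The presheaf $\cG_\alpha$ vanishes on all sets which are not contained in $B'_\alpha$. So $\colim_\alpha\cG_\alpha$ is the left Kan extension of its restriction to the sets of diameter at most $S$. On these sets $\one_{>S}$ vanishes, and hence every map $\colim_\alpha\cG_\alpha\to\one_{>S}$ is zero. We conclude that $1=0$ in $\pi_0L^n\one_{>S}(F)$. Proposition~\ref{p:convert} finishes the proof.
\end{proof}

\end{document}
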